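\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}

\title{\boldmath 4D $\NN=2$ SCFTs and their exact magnon dispersion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In planar $\NN=2$ superconformal quivers, symmetry fixes the magnon dispersion relations and the matrix part of the two-body S-matrices up to one function $h_i$ of the couplings for each gauge group. These functions were known to three loops and were conjectured to follow from the circular Wilson loop. We determine them to all loops. We first show that $h_i$ is the growth rate of the norm of the spin chain vacuum with its length. Localization then identifies $2h_i$ with the endpoint of the eigenvalue distribution on $S^4$. The derivation assumes a supersymmetric regulator and the standard localization formula for chiral correlators. It does not assume integrability. The Wilson loop prescription agrees with the result through three loops and fails at four, by a term proportional to $\zeta(5)$. For $\NN=4$ SYM we obtain $h=g$.
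\end{abstract}

\tableofcontents

\section{Introduction}

The solution of the spectral problem of planar $\NN=4$ SYM, reviewed in \cite{Review}, starts from the energy of one magnon,
\begin{equation}\label{eq:disp0}
E(p)=\sqrt{1+16h^2\sin^2\frac p2}\,.
\end{equation}
The form of \eqref{eq:disp0} follows from a centrally extended $su(2|2)$ symmetry \cite{Beisert}, which says nothing about how $h$ depends on the coupling $g^2=g_{YM}^2N/16\pi^2$. One copy of this symmetry survives in $\NN=2$ SCFTs. Gadde and Rastelli \cite{GR} used it to fix the dispersion relations and two-body S-matrices of quiver theories, up to scalar phases and one function $h_i$ per node.

To turn these formulas into anomalous dimensions one needs the $h_i$. They receive a $\zeta(3)$ correction at three loops \cite{PS,MP1}, and to our knowledge they have not been derived beyond that order. The existing all-loop proposal, reviewed by Pomoni in \cite{Lectures}, has two parts. The first is that the dilatation operator of the gluonic $SU(2,1|2)$ sector equals that of $\NN=4$ SYM at an effective coupling \cite{Pomoni13}. The second is that this coupling can be read off from the circular Wilson loop \cite{MP1,MP2}. In this paper we compute the $h_i$ to all loops for superconformal quivers with $SU(N)$ nodes and (bi)fundamental matter. We find that the second part of the proposal is incorrect from four loops on.

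Several earlier ideas enter. The closest is due to Santambrogio and Zanon \cite{SZ}, who obtained the square root for BMN operators of $\NN=4$ SYM by comparing the two-point function of an operator with that of a superdescendant containing one more field. We follow that strategy, using gauge invariant operators and keeping all quantum corrections to the norm of the extra field. The picture of a magnon stretched between two points at the edge of an eigenvalue distribution goes back to \cite{BCV} and was applied to quivers in \cite{GR}, in both cases within a truncation to zero modes on $S^3$. For $\NN=4$ SYM, $h=g$ has also been argued from S-duality \cite{BT} and by comparing integrability with localization \cite{GS}.

On the localization side, \cite{PRR,GP} observed that the effective couplings defined by two-point functions of $\tr\phi^L$ depend on $L$ and stabilise as $L$ grows. Bessel kernel formulas for such correlators were developed in \cite{BBGHL,BKT}. Very recently \cite{AllQuivers} treated the matrix model of general quivers at unequal couplings, using effective couplings fixed by endpoint conditions. We claim no novelty for the matrix model techniques of Section \ref{sec:loc}. Our contribution is to derive the link to the dilatation operator.

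\paragraph{Not in this paper:} We do not compute the scalar phases of the S-matrices, so we do not decide the first part of the proposal above. Nor do we discuss whether sectors with hypermultiplets are integrable. For recent work in that direction see \cite{PRZ,BNKP,BZ}.

Section \ref{sec:landscape} states the assumptions and the results. Sections \ref{sec:ward} and \ref{sec:chains} relate the dispersion relation to protected correlators, and Section \ref{sec:loc} computes these correlators. Section \ref{sec:stand} contains consequences and checks.

\section*{The spin chain picture}

The vacua of the chain are the chiral primaries $\tr\phi_i^L$, one for each node. Two supersymmetry transformations that preserve a vacuum close on a gauge transformation with parameter $\phi$. On an excitation $X$ this gives $\phi X-X\phi$, so the chain becomes one site longer. If $1/g_{YM}^2$ is placed in front of the action, this rule contains no coupling constant. The magnon energy, however, depends on the action of the rule on \emph{normalised} states. All coupling dependence should therefore come from the factor by which the norm changes when one $\phi$ is added. That factor is a property of the vacuum, and localization computes it. The following sections turn this picture into a derivation.

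\section{The landscape of theories and the results}
\label{sec:landscape}

The gauge group is $\prod_iSU(N_i)$. There are $n_{ij}$ bifundamental hypermultiplets between the nodes $i\neq j$, and $n_{ii}/2$ adjoint and $F_i$ fundamental hypermultiplets at the node $i$. With $C_{ij}=2\delta_{ij}-n_{ij}$, the beta functions vanish when $\sum_jC_{ij}N_j=F_i$. We take the Veneziano limit, keeping fixed the ratios of the ranks and
\begin{equation}
g_i^2=\frac{g_{YM,i}^2N_i}{16\pi^2}\,.
\end{equation}
In counting loops all $g_i$ are of the same order $g$. Three examples will recur:
\begin{itemize}
\item $\NN=4$ SYM, with one node and $C=0$;
\item superconformal QCD (SCQCD), with one node and $C=2$;
\item the interpolating $\mathbb Z_2$ quiver, with $C_{11}=C_{22}=-C_{12}=2$ and couplings $g,\check g$.
\end{itemize}

The action of each vector multiplet carries an overall factor $1/g_{YM,i}^2$. We write
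\begin{equation}
\big\langle\tr\bar\phi_i^L(x)\,\tr\phi_j^L(0)\big\rangle=\frac{G_L^{ij}}{|x|^{2L}}\,,
\end{equation}
and fix the numerical normalisation of $\phi_i$ by the tree-level value $G_L^{ii}=L(4g_i^2)^L$.

Localization on the unit $S^4$ \cite{Pestun} gives, without instantons, an integral over traceless Hermitian matrices $a_i$ with weight
\begin{equation}\label{eq:mm}
\prod_ie^{-\frac{N_i}{2g_i^2}\tr a_i^2}\;\prod_{i,j}\prod_{u,v}H(a_{iu}-a_{jv})^{C_{ij}/2}\;\prod_{i,u}H(a_{iu})^{-F_i}\,.
\end{equation}
Here $a_{iu}$ are the eigenvalues and $H(x)=\prod_{k\geq1}(1+x^2/k^2)^ke^{-x^2/k}$. At weak coupling the planar eigenvalue densities $\rho_i$ are supported on intervals $[-\mu_i,\mu_i]$. They have unit mass, vanish at the endpoints, and solve
\begin{equation}\label{eq:saddle}
2\,\mathrm{P}\!\!\int\frac{\rho_i(y)\,dy}{x-y}=V_i'(x)\equiv\frac{x}{g_i^2}+\sum_jC_{ij}\frac{N_j}{N_i}\int dy\,\rho_j(y)\big[K(x-y)-K(x)\big]\,,
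\end{equation}
with $K=-H'/H$. This determines the \emph{endpoints} $\mu_i=2g_i+\dots$ to any order.

\paragraph{Assumptions:} We work to all orders of planar perturbation theory and rely on two standard inputs, which we do not prove.
\begin{itemize}
\item[(A)] There is a regularisation, with cutoff $\Lambda$, that preserves gauge invariance, $\NN=2$ Poincar\'e supersymmetry, R-symmetry and charge conjugation. Supersymmetry acts on the bare vector multiplets by the classical off-shell rules. The theory obtained for $\Lambda\to\infty$ is superconformal.
\item[(B)] The localization formula of \cite{GGIKKP} holds: $G_L^{ij}=4^L\langle O_{i,L}O_{j,L}\rangle$, where the average is taken with \eqref{eq:mm} and $O_{i,L}$ is $\tr a_i^L$ minus its orthogonal projection on the gauge invariant polynomials of lower degree.
\end{itemize}
For (A) we have in mind higher covariant derivatives in harmonic superspace \cite{BPS}.\footnote{A Pauli--Villars mass is charged under $U(1)_r$. Averaging each Pauli--Villars loop over the phase of its mass restores this symmetry in perturbation theory.} In (B) it matters that $\tr\phi^L$ is not rescaled by a function of the couplings. A rescaling between two supersymmetric definitions of a chiral operator is holomorphic in the complexified couplings, and hence constant in perturbation theory. Formula (B) has been tested against Feynman diagrams in \cite{BFLMSW,GP}.

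As in \cite{Lectures}, $\phi$ has $U(1)_r$ charge $r=-1$, and the energy of a magnon is its contribution to $\Delta+r$. Gluonic magnons are the gauginos $\lambda^{\mathcal I}_\alpha$ and the derivatives $\mathcal D_{\alpha\dot\alpha}$ in a sea of $\phi_i$.

\begin{theorem}\label{thm:norm}
Assume {\rm(A)}. For each node there is a power series $c_i=4g_i^2+\dots$ such that, to any fixed loop order, $G_L^{ii}=L\,c_i^L$ for all sufficiently large $L$. To all loops, the gluonic magnons of that node have energy
\begin{equation}\label{eq:dispc}
E_{ii}(p)=\sqrt{1+4c_i\sin^2\frac p2}\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:main}
Assume {\rm(A)} and {\rm(B)}. Then $c_i=\mu_i^2$, that is, $h_i=\mu_i/2$. To all loops, a magnon with the vacuum $i$ on its left and the vacuum $j$ on its right has energy
\begin{equation}\label{eq:main}
\boxed{\,E_{ij}(p)=\sqrt{1+(\mu_i-\mu_j)^2+4\mu_i\mu_j\sin^2\frac p2}\,}\,.
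\end{equation}
\end{theorem}

For hypermultiplet magnons the derivation of \eqref{eq:main} also uses the $su(2|2)$ description of the asymptotic chain \cite{Beisert,GR}, which we recall in Section \ref{sec:bifund}.

The Wilson loop coupling $f_i$ of \cite{MP1} is defined by matching the circular loop to its $\NN=4$ value,
\begin{equation}\label{eq:fdef}
\int dx\,\rho_i(x)\,e^{2\pi x}=\frac{I_1(4\pi\sqrt{f_i})}{2\pi\sqrt{f_i}}\,.
\end{equation}
The proposal of \cite{MP1,Lectures} requires $h_i^2=f_i$.

\begin{theorem}\label{thm:wilson}
Assume {\rm(A)} and {\rm(B)}. Then
\begin{equation}\label{eq:mismatch}
h_i^2-f_i=20\,\zeta(5)\,g_i^6\sum_jC_{ij}\frac{N_j}{N_i}\,g_j^2+O(g^{10})\,.
\end{equation}
In particular, the gluonic spectrum is not that of $\NN=4$ SYM with $g^2\to f_i$, either in SCQCD or in the interpolating quiver with $g\neq\check g$. The failure occurs at four loops.
\end{theorem}

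\section{Two Ward identities from the $\NN=2$ SCA}
\label{sec:ward}

\subsection{Letters and supercharges}

We drop the node label and use the letters
\begin{equation}
\phi\,,\qquad\lambda\equiv\lambda^1_+\,,\qquad\chi\equiv\lambda^2_+\,,\qquad d_a\propto\mathcal D_{+\dot a}\phi\quad(a=1,2)\,.
\end{equation}
Let $R_3$, $j_3$ and $\bar j_3$ be the Cartan generators of $SU(2)_R$ and of the Lorentz group. The two supercharges $q_a\propto\tilde{\mathcal Q}_{1\dot a}$ commute with $\Delta+r$ and lower $R_3$ by $\frac12$. The first raises $\bar j_3$ by $\frac12$ and the second lowers it. Their normalisation is tied to the momentum by the Poincar\'e superalgebra and does not depend on the couplings. We choose the numerical factor so that, in radial quantisation,
\begin{equation}\label{eq:algebra}
\{q_a^\dagger,q_b\}=\delta_{ab}\Big(\frac{\Delta+r}{2}+R_3\Big)+\bar{\mathcal L}_{ab}\,,\qquad\bar{\mathcal L}_{11}=-\bar{\mathcal L}_{22}=\bar j_3\,,
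\end{equation}
where the $\bar{\mathcal L}_{ab}$ generate $SU(2)_{\dot\alpha}$. By (A), the $q_a$ act on bare operators through the graded Leibniz rule and
\begin{equation}\label{eq:susy}
q_a\phi=0\,,\qquad q_a\lambda=d_a\,,\qquad q_2d_1=-q_1d_2=\eta\,[\chi,\phi]\,.
\end{equation}
The second equation fixes the normalisation of $d_a$. The third comes from the variation of the gauge field inside $\mathcal D_{+\dot a}$. No auxiliary field or equation of motion enters, and $\eta$ is a pure number.

\subsection{The identities}

Put an operator $B$ at the origin and the reflected conjugate of an operator $A$ at distance $t$ along the Euclidean time axis. For operators of classical dimension $\Delta_0$ define
\begin{equation}
\Gamma(A,B)=t^{2\Delta_0}\big\langle A^\dagger(t)\,B(0)\big\rangle\,,\qquad\tau=-2\log(\Lambda t)\,.
\end{equation}
We discard terms that vanish as $\Lambda\to\infty$. All operators below have the lowest dimension allowed by their charges (Appendix \ref{app}), so they have no power divergent mixing. Hence $\Gamma$ is a polynomial in $\tau$ at each loop order.

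Let $\HH=\Delta-\Delta_0$ be the spin chain Hamiltonian and $(\cdot,\cdot)$ the inner product of radial quantisation. On any $\HH$-invariant space of conformal primaries we have $\Gamma(A,B)=(A,t^{-2\HH}B)$, and therefore
\begin{equation}\label{eq:RG}
\partial_\tau\Gamma(A,B)=\Gamma(A,\HH B)\,.
\end{equation}

Let $\mathcal V_J$ be the span of the operators $\tr(\lambda\phi^m\lambda\phi^{J-m})$, for all $m$ and all nodes.

\begin{lemma}\label{lem:ward}
For $\Psi,\Psi'\in\mathcal V_J$ and $a=1,2$,
\begin{align}
\Gamma(q_a\Psi',q_a\Psi)&=\big(2+\tfrac12\partial_\tau\big)\,\Gamma(\Psi',\Psi)\,,\label{eq:W1}\\
\Gamma(q_2q_1\Psi',q_2q_1\Psi)&=\big(1+\tfrac12\partial_\tau\big)\big(2+\tfrac12\partial_\tau\big)\,\Gamma(\Psi',\Psi)\,.\label{eq:W2}
\end{align}
\end{lemma}

\begin{proof}
By Appendix \ref{app}, every operator obeys
\begin{equation}\label{eq:bounds}
\Delta_0+r\geq2j_3\,,\qquad\Delta_0+r\geq2R_3\,,
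\end{equation}
and both bounds are saturated only by words in $\phi$ and $\lambda$. The operators in $\mathcal V_J$ have $\Delta_0+r=2$ and $j_3=R_3=1$, so $\mathcal V_J$ is closed under $\HH$. The states $K_\mu\Psi$ and $q_a^\dagger\Psi$ would violate the second bound and therefore vanish.

Next we show that the descendants are conformal primaries. The commutator $[K_\mu,q_a]$ is a combination of the conformal supercharges $\mathcal S^\pm=(\mathcal Q^1_\pm)^\dagger$. The state $\mathcal S^\pm\Psi$ has $\Delta_0+r=1$, $R_3=\frac12$ and $j_3=1\mp\frac12$. For the lower sign it violates the first bound. For the upper sign it saturates both bounds, so it is a combination of the operators $\tr(\lambda_i\phi_i^{J+1})\propto\mathcal Q^1_+\tr\phi_i^{J+2}$. It is also orthogonal to all of them, because $(\mathcal Q^1_+)^2=0$. Thus $\mathcal S^\pm\Psi=0$. Since $\{\mathcal S^\pm,q_a\}=0$, it follows that $K_\mu$ annihilates $q_a\Psi$ and $q_2q_1\Psi$.

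The state $\Psi$ is an $SU(2)_{\dot\alpha}$ singlet, so \eqref{eq:algebra} gives
\[
q_a^\dagger q_a\Psi=\big(2+\tfrac12\HH\big)\Psi\,,\qquad q_2^\dagger q_1\Psi=0\,.
\]
The state $q_1\Psi$ has $R_3=\bar j_3=\frac12$, so $q_2^\dagger q_2\,q_1\Psi=(1+\frac12\HH)\,q_1\Psi$. The Hamiltonian commutes with $q_a$, and \eqref{eq:RG} replaces it by $\partial_\tau$.
\end{proof}

We will need the descendants explicitly. For letters $x,y\in\{\lambda,\chi,d_1,d_2\}$ of one node, which we call impurities, and a wave function $\psi$, set
\begin{equation}
\Psi^J_{xy}[\psi]=\sum_m\psi(m)\,\tr\big(x\,\phi^m\,y\,\phi^{J-m}\big)\,.
\end{equation}
With $(\nabla\psi)(m)=\psi(m-1)-\psi(m)$, the rules \eqref{eq:susy} give
\begin{align}
q_a\Psi^J_{\lambda\lambda}[\psi]&=\Psi^J_{d_a\lambda}[\psi]-\Psi^J_{\lambda d_a}[\psi]\,,\label{eq:desc1}\\
q_2q_1\Psi^J_{\lambda\lambda}[\psi]&=\Psi^J_{d_1d_2}[\psi]-\Psi^J_{d_2d_1}[\psi]+\eta\Big(\Psi^{J+1}_{\chi\lambda}[\nabla\psi]-\Psi^{J+1}_{\lambda\chi}[\nabla\psi]\Big)\,.\label{eq:desc2}
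\end{align}

\paragraph{To remember:} Lemma \ref{lem:ward} holds for every wave function, not only for eigenstates. The last two terms in \eqref{eq:desc2} are one site longer than the first two.

\section{Spin chains from planar two-point functions}
\label{sec:chains}

In this section we fix an arbitrary loop order $\ell$. Equalities hold through that order, and ``long'' and ``far'' mean large compared with $\ell$.

\subsection{The planar diagrams}

A planar diagram for the two-point function of two traces lies on a cylinder with one trace at each end. Remove the traces and regard each letter as a separate vertex. The diagram then falls into connected components. All our letters have $r<0$, so a component attached to only one of the two operators vanishes. Every other component runs from one end of the cylinder to the other.

A component that joins $n$ letters in total is of order $g^{2n-2}$ or higher. Relative to the tree-level factor $g^n$ it costs at least $g^{n-2}$. At $\ell$ loops it therefore has at most $2\ell+2$ letters, and a diagram for long operators has many components.

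Components cannot interlace without crossing. Each one therefore joins consecutive letters of one trace to consecutive letters of the other, and they appear in the same cyclic order at both ends. The two operators sit at fixed points, so the value of the diagram is the product of the values of its components. Each face between neighbouring components gives a factor $N_i$, which we assign to the component on its left.

We call the sum of all components joining two given open words a \emph{block}. Then $\Gamma$ is a sum over the ways of cutting both traces into blocks, weighted by the product of the blocks. Individual blocks depend on the gauge, but only gauge invariant combinations will appear in the end.

\subsection{The vacuum}

By $U(1)_r$ conservation a block without impurities joins $\phi^m$ to $\bar\phi^m$. Call it $b_m$, so that $b_m/b_1^m=O(g^{2m-2})$. Let $Z_n$ be the sum over all ways of filling an open stretch of $n$ sites with such blocks:
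\begin{equation}
\sum_{n\geq0}Z_nz^n=\frac1{1-b(z)}\,,\qquad b(z)=\sum_{m\geq1}b_mz^m\,.
\end{equation}
Define $c=b_1+b_2/b_1+\dots$ as the power series solution of $b(1/c)=1$. Then $1-b(w/c)=(1-w)U(w)$ with $U=1+O(g^2)$. The $k$-loop term of $U$ is a polynomial in $w$ of degree at most $k$, and the same is true of $1/U$. Expanding $1/(1-w)$ we find
\begin{equation}\label{eq:stretch}
Z_n=Z\,c^n\quad\text{for }n\geq\ell\,,\qquad Z^{-1}=U(1)=\sum_mm\,b_m\,c^{-m}\,.
\end{equation}

On a closed chain, mark one letter of the first trace. It lies in a block of some length $m$, in one of $m$ positions, and the second trace can be attached in $L$ ways. Hence
\begin{equation}\label{eq:vacnorm}
G_L=L\sum_mm\,b_m\,Z_{L-m}=L\,c^L\,.
\end{equation}
This is the first statement of Theorem \ref{thm:norm}. Since $\tr\phi^L$ is gauge invariant and protected, $c$ depends neither on the gauge nor on $\tau$.

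\subsection{Elementary excitations}

Call $\psi$ \emph{admissible} if $\sum_m\psi(m)=0$ and $\psi$ is supported in $M\leq m\leq J/2-M$, where $M$ is large compared with $\ell$. If $\psi$ is admissible, so is $\nabla\psi$, with $M$ lowered by one. We write $\hat\psi(p)=\sum_m\psi(m)e^{-ipm}$.

\begin{lemma}\label{lem:fact}
There are even functions $A_x(p)$, which are trigonometric polynomials at each loop order and do not depend on $J$, such that for admissible $\psi,\psi'$
\begin{equation}\label{eq:fact}
\Gamma\big(\Psi^J_{x'y'}[\psi'],\Psi^J_{xy}[\psi]\big)=\delta_{xx'}\delta_{yy'}\,c^J\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,\overline{\hat\psi'(p)}\,\hat\psi(p)\,A_x(p)A_y(p)\,.
\end{equation}
Moreover $A_\chi=A_\lambda$.
\end{lemma}

\begin{proof}
The two impurities of each operator are far apart, so a block contains at most one impurity from each operator. Blocks conserve $r$, $R_3$ and the rotation $j_3+\bar j_3$, which fixes both insertion points. The charges $(R_3,j_3+\bar j_3)$ are
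\[
\lambda:(\tfrac12,\tfrac12)\,,\qquad\chi:(-\tfrac12,\tfrac12)\,,\qquad d_1:(0,1)\,,\qquad d_2,\ \phi:(0,0)\,.
\]
Thus each of $\lambda,\chi,d_1$ must share a block with its own conjugate, while $d_2$ may also be the only impurity in its block. In all cases $U(1)_r$ forces the two words of a block to have equal length. Every diagram therefore aligns the sites of the two traces with a definite cyclic offset.

Consider first two aligned open words of $n+1$ sites. One contains $x$, the other contains $x'$ displaced by $k$ sites, and both impurities are far from the ends. By \eqref{eq:stretch} the sum over all cuttings equals $Zc^n\,T_{x'x}(k)$, where $T$ does not depend on the distances to the ends. For large $|k|$ we can also apply \eqref{eq:stretch} to the stretch between the impurities, so $T$ becomes independent of $k$. Together with charge conservation this gives
\begin{equation}
T_{x'x}(k)=\delta_{xx'}\big(s_x+a_x(k)\big)\,,
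\end{equation}
where $a_x$ has finite support and the constant $s_x$ vanishes unless $x=d_2$. Charge conjugation reverses words, so $a_x(k)=a_x(-k)$. The $SU(2)_R$ symmetry gives $a_\chi=a_\lambda$.

Now take the traces $\tr(x\phi^my\phi^{J-m})$ and $\tr(x'\phi^{m'}y'\phi^{J-m'})$, with $x'$ displaced from $x$ by $k$. The four impurities form clusters separated by long stretches of $\phi$, with at most one impurity of each trace in a cluster. Each stretch contributes \eqref{eq:stretch}, so the sum over cuttings factorises over the clusters. The result is $c^J$ times a sum of terms of three kinds:
\begin{itemize}
\item[(i)] the product $\delta_{xx'}\delta_{yy'}\,a_x(k)\,a_y(k+m'-m)$;
\item[(ii)] one function $a$, evaluated at the displacement of one pair of impurities, times a constant $s$ for the other two;
\item[(iii)] a product of two constants $s$.
\end{itemize}
A term in which $x$ is near $y'$ and $y$ is also near $x'$ would need $m+m'$ close to $J$, which the support condition excludes.

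After summing over the offset $k$, the terms (ii) and (iii) are independent of $m$ and $m'$. They drop out because $\sum_m\psi(m)=0$. The term (i) gives \eqref{eq:fact} with $A_x(p)=\sum_ka_x(k)e^{ipk}$.
\end{proof}

\subsection{All-loop dispersion relation}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Insert \eqref{eq:desc1} and \eqref{eq:desc2} in Lemma \ref{lem:ward} and evaluate both sides with Lemma \ref{lem:fact}. The common factor $c^J$ does not depend on $\tau$ and cancels. For large $J$ we can choose $\overline{\hat\psi'}\hat\psi=|1-e^{ip}|^2e^{ipk}$ with any given $k$, so the integrands must agree. Using $|\widehat{\nabla\psi}|^2=4\sin^2\frac p2\,|\hat\psi|^2$ we obtain
\begin{align}
2A_{d_a}A_\lambda&=\big(2+\tfrac12\partial_\tau\big)A_\lambda^2\,,\label{eq:A1}\\
2A_{d_1}A_{d_2}+8|\eta|^2c\,\sin^2\tfrac p2\;A_\lambda^2&=\big(1+\tfrac12\partial_\tau\big)\big(2+\tfrac12\partial_\tau\big)A_\lambda^2\,.\label{eq:A2}
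\end{align}
The factor $c$ in \eqref{eq:A2} comes from the extra site in \eqref{eq:desc2}.

By \eqref{eq:fact}, $A_\lambda^2$ is determined by gauge invariant correlators, so it is a polynomial in $\tau$ at each order. At tree level it is a nonzero constant. Define
\begin{equation}
E=1+\partial_\tau\log A_\lambda\,.
\end{equation}
Equation \eqref{eq:A1} gives $A_{d_a}=\frac12(E+1)A_\lambda$. The right hand side of \eqref{eq:A2} equals $[E(E+1)+\frac12\partial_\tau E]A_\lambda^2$. Hence
\begin{equation}\label{eq:riccati}
\partial_\tau E+E^2=1+16|\eta|^2c\,\sin^2\frac p2\equiv E_0^2\,,
\end{equation}
where $E_0=1+O(g^2)$ does not depend on $\tau$. The difference $\delta=E-E_0$ obeys $(\partial_\tau+E+E_0)\delta=0$. Its lowest nonvanishing order would be a polynomial in $\tau$ annihilated by $\partial_\tau+2$. There is no such polynomial, so $E=E_0$.

It remains to identify $E$ with the magnon energy. By definition of the one-magnon anomalous dimension $\gamma(p)$, the Hamiltonian acts on two far separated magnons by multiplying $\hat\psi(p)$ by $\gamma(p)+\gamma(-p)=2\gamma(p)$. Equations \eqref{eq:RG} and \eqref{eq:fact} then give $\partial_\tau A_\lambda^2=2\gamma A_\lambda^2$, so $E=1+\gamma$. The other gluonic magnons are related to $\lambda$ by the symmetries of the vacuum and have the same energy.

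Finally, $\eta$ does not depend on the couplings, so its modulus can be read off at lowest order. There $c=4g^2$ and $\gamma=8g^2\sin^2\frac p2$, as in $\NN=4$ SYM \cite{LPR,Lectures}. This gives $|\eta|=\frac12$, and \eqref{eq:dispc} follows.
\end{proof}

\subsection{Hypermultiplet magnons and the scattering matrix}
\label{sec:bifund}

We use the following facts from \cite{Beisert,GR}. In an orthonormal basis, each magnon of the asymptotic chain is a $(2|2)$ representation of centrally extended $su(2|2)$, with central charge $P(p)$ and
\begin{equation}\label{eq:short}
E^2=1+4|P|^2\,.
\end{equation}
A sequence of magnons has total central charge $\sum_kP_k(p_k)\prod_{l>k}e^{-ip_l}$. This vanishes if the sequence closes into a trace and has zero total momentum.

Let $P_{ii}$ refer to a gluonic magnon and $P_{ij}$ to a hypermultiplet magnon. Apply the vanishing condition to three states, all closed by a magnon of type $ji$ with momentum $-p_1-p_2$. The remaining magnons are one of type $ij$, or a pair $(ii,ij)$, or a pair $(ij,jj)$. Comparing the three conditions gives
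\begin{equation}\label{eq:cocycle}
P_{ij}(p_1+p_2)=P_{ii}(p_1)e^{-ip_2}+P_{ij}(p_2)=P_{ij}(p_1)e^{-ip_2}+P_{jj}(p_2)\,.
\end{equation}
The same relation holds when all magnons are gluonic. Its symmetry in $p_1\leftrightarrow p_2$ then gives $P_{ii}=\alpha_i(e^{-ip}-1)$ for a constant $\alpha_i$. By \eqref{eq:short} and Theorem \ref{thm:norm}, $4|\alpha_i|^2=c_i$. We choose the phases of the $\phi_i$ so that $\alpha_i>0$, which only fixes the origin of $p$.

Setting $p_2=0$ in the first equality of \eqref{eq:cocycle}, and $p_1=0$ in the equality of its outer terms, we get
\[
P_{ij}(p)=\alpha_i(e^{-ip}-1)+P_{ij}(0)=P_{ij}(0)e^{-ip}+\alpha_j(e^{-ip}-1)\,.
\]
Thus $P_{ij}(0)=\alpha_i-\alpha_j$, and
\begin{equation}\label{eq:Pij}
P_{ij}(p)=\tfrac12\big(\sqrt{c_i}\,e^{-ip}-\sqrt{c_j}\big)\,,\qquad E_{ij}^2=1+c_i+c_j-2\sqrt{c_ic_j}\cos p\,.
\end{equation}
Apart from their scalar phases, the two-body S-matrices of \cite{GR} depend on the couplings only through these central charges. In the normalisation of that paper, the undetermined couplings are $\mathbf g_i=\sqrt{c_i/2}$.

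\section{The norm of the vacuum from localization}
\label{sec:loc}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_n$ be the Chebyshev polynomials and define the fluctuations
\begin{equation}
\xi_{i,n}=\frac2{\sqrt n}\Big[\tr T_n(a_i/\mu_i)-N_i\int dx\,\rho_i(x)\,T_n(x/\mu_i)\Big]\,,\qquad n\geq1\,.
\end{equation}
We use the following standard result \cite{AJM,Johansson}. In a one-cut Hermitian matrix model with a single-trace potential and support $[-\mu,\mu]$, the $\xi_n$ become independent Gaussians of zero mean and unit variance at large $N$, whatever the potential.

The double-trace part of the action in \eqref{eq:mm} is quadratic in the traces, and we expand it around their planar values. The linear term combines with the single-trace part into the potentials $V_i$ of \eqref{eq:saddle}. The quadratic term is $\frac12\xi\cdot Y\cdot\xi$, with
\begin{equation}\label{eq:Y}
Y_{in,jm}=-C_{ij}\sqrt{nm}\int_0^{2\pi}\frac{d\theta\,d\theta'}{(2\pi)^2}\,\cos n\theta\,\cos m\theta'\,\log H(\mu_i\cos\theta-\mu_j\cos\theta')\,.
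\end{equation}
It is of order $N^0$. Hence the $\xi_{i,n}$ are Gaussian with inverse covariance $1+Y$. Tracelessness imposes $\xi_{i,1}=0$.

We have $\tr a_i^L=\sqrt L\,(\mu_i/2)^L\,\xi_{i,L}$ up to terms of lower degree. The invariant polynomials of degree less than $L$ are polynomials in the $\xi_{j,n}$ with $n<L$, and they include all linear ones. Gaussian conditional expectations are linear. The projection in (B) is therefore the conditional expectation given these lower modes.

The conditional covariance of a Gaussian is the inverse of the corresponding block of its inverse covariance. If $Y_{[L]}$ denotes the restriction of $Y$ to $n,m\geq L$, then
\begin{equation}\label{eq:GL}
G_L^{ij}=L\,(\mu_i\mu_j)^L\,\Big[\big(1+Y_{[L]}\big)^{-1}\Big]_{iL,jL}\,.
\end{equation}
Since $\cos n\theta$ is orthogonal to $\cos^k\theta$ for $k<n$, we have $Y_{in,jm}=O(\mu_i^n\mu_j^m)$. Consequently
\begin{equation}
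G_L^{ii}=L\,\mu_i^{2L}\,\big(1+O(g^{2L})\big)\,.
\end{equation}
Comparing with \eqref{eq:vacnorm} for $L$ large at fixed loop order gives $c_i=\mu_i^2$. Equation \eqref{eq:main} now follows from \eqref{eq:dispc} and \eqref{eq:Pij}.
\end{proof}

\section{Where we stand}
\label{sec:stand}

\subsection{The Wilson loop gives a different coupling at four loops}

We solve \eqref{eq:saddle} using $K(x)=2\zeta(3)x^3-2\zeta(5)x^5+2\zeta(7)x^7-\dots$. Fix a node $i$ and put
\begin{equation}
\delta_k=\frac12\sum_jC_{ij}\frac{N_j}{N_i}\,h_j^{2k}\,,\qquad h_j=\frac{\mu_j}2\,.
\end{equation}
For $V_i'=v_1x+v_3x^3+v_5x^5+\dots$, the one-cut solution has the following normalisation condition and second moment:
\begin{equation}\label{eq:onecut}
\frac1{h_i^2}=v_1+3v_3h_i^2+10v_5h_i^4+\dots\,,\qquad\int dx\,\rho_i\,x^2=h_i^2+v_3h_i^6+5v_5h_i^8+\dots\,.
\end{equation}
Since $v_3,v_5,\ldots=O(g^2)$, the second, fourth and sixth moments of $\rho_j$ take their semicircle values $h_j^2$, $2h_j^4$ and $5h_j^6$, up to relative corrections $O(g^6)$. Inserting these in \eqref{eq:saddle} gives
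\begin{align}
v_1&=g_i^{-2}+12\zeta(3)\delta_1-40\zeta(5)\delta_2+140\zeta(7)\delta_3+O(g^8)\,,\nonumber\\
v_3&=-40\zeta(5)\delta_1+280\zeta(7)\delta_2+O(g^6)\,,\qquad v_5=84\zeta(7)\delta_1+O(g^4)\,.
\end{align}
Through five loops, the $h_i$ of any quiver therefore follow from
\begin{equation}\label{eq:fiveloop}
\frac1{h_i^2}=\frac1{g_i^2}+12\zeta(3)\delta_1-40\zeta(5)\big(\delta_2+3h_i^2\delta_1\big)+140\zeta(7)\big(\delta_3+6h_i^2\delta_2+6h_i^4\delta_1\big)+O(g^8)\,.
\end{equation}
For the interpolating quiver $\delta_k=h^{2k}-\check h^{2k}$, and iteration gives
\begin{align}\label{eq:Z2}
h^2=g^2+g^4(\check g^2-g^2)\Big[&12\zeta(3)-40\zeta(5)\big(4g^2+\check g^2\big)+140\zeta(7)\big(13g^4+7g^2\check g^2+\check g^4\big)\nonumber\\
&-144\zeta(3)^2\big(2g^4-g^2\check g^2+\check g^4\big)\Big]+O(g^{12})\,.
\end{align}
For SCQCD we set $\check g=0$:
\begin{equation}
h^2=g^2-12\zeta(3)g^6+160\zeta(5)g^8+\big(288\zeta(3)^2-1820\zeta(7)\big)g^{10}+O(g^{12})\,.
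\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wilson}]
The right hand side of \eqref{eq:fdef} is the Wilson loop of a semicircle with second moment $f_i$. The fourth and higher moments of $\rho_i$ differ by $O(g^{10})$ from those of the semicircle with the same second moment. Hence $f_i=\int dx\,\rho_i\,x^2+O(g^{10})$. By \eqref{eq:onecut},
\[
h_i^2-f_i=-v_3h_i^6+O(g^{10})=40\zeta(5)\,\delta_1\,g_i^6+O(g^{10})\,,
\]
which is \eqref{eq:mismatch}. Long operators with two magnons of momenta $\pm p$ have anomalous dimension $2(E_{ii}(p)-1)$. This differs from the $\NN=4$ value at coupling $f_i$ by $16(h_i^2-f_i)\sin^2\frac p2+O(g^{10})$.
\end{proof}

For the interpolating quiver, $f$ has $3g^2+\check g^2$ where \eqref{eq:Z2} has $4g^2+\check g^2$. For SCQCD it has $120\zeta(5)$ in place of $160\zeta(5)$.\footnote{In \cite{Lectures} the $\zeta(5)$ term of $f$ is printed with the opposite sign. Neither sign agrees with \eqref{eq:Z2}.} Equation \eqref{eq:mismatch} is the leading term of the difference of two observables, so no redefinition $g_i^2\to g_i^2+O(g^4)$ removes it.

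The expansion $c=b_1+b_2/b_1+\dots$ shows why a correction to the propagator is not the whole answer. A finite block joining several lines produces no anomalous dimension at its own order, but it changes $c$ and enters the dispersion relation one loop later.

\subsection{Comparison with known results}

For $\NN=4$ SYM, and for circular quivers with equal ranks and couplings, the $K$ terms cancel in \eqref{eq:saddle}. Then $\mu=2g$ and $h=g$ to all loops. This relation is taken as an input in \cite{Lectures}.

The $\zeta(3)$ term of \eqref{eq:Z2} agrees with the three-loop coupling of \cite{MP1,Lectures}. It equals the finite two-loop correction to the vector multiplet propagator \cite{AY,MP1}.

Our derivation also accounts for the imaginary term that Pomoni and Sieg found in the three-loop dispersion relation of bifundamental magnons \cite{PS}. Feynman diagram computations use canonically normalised fields, for which a vacuum site has squared norm $z_i=h_i^2/g_i^2$ instead of $1$. A plane wave in that basis is obtained from \eqref{eq:main} by $e^{ip}\to(z/\check z)^{1/2}e^{ip}$, so
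\begin{equation}
E^2=1+4\big[h^2+\check h^2-g\check g\,(z\,e^{ip}+\check z\,e^{-ip})\big]\,.
\end{equation}
With $\kappa=\check g/g$, the three-loop $\zeta(3)$ part of $E$ is
\begin{equation}
-12\zeta(3)(g\check g)^3\Big[(\kappa^{-1}-\kappa)^2(\kappa+\kappa^{-1}-2\cos p)+(\kappa^{-2}-\kappa^2)(\kappa^{-1}-\kappa-2i\sin p)\Big]\,.
\end{equation}
The first term is proportional to the one-loop energy. The second has the same dependence on $p$ and $\kappa$ as the complex term in Section 7.1 of \cite{PS}. That term is displayed there with $2\zeta(3)$ in place of $12\zeta(3)$. We have not traced this overall factor, so we count this comparison only as a check of the structure.

\subsection{Wrapping corrections see the same magnon}

There is also a test at finite coupling that uses neither Section \ref{sec:chains} nor the normalisation of $\phi$. Finite-size corrections on a chain of length $L$ are expected to fall off as $e^{-\sigma L}$, where $p=i\sigma$ is the zero of the magnon energy \cite{AJK}. At the orbifold point, the Bessel kernels from localization have been interpreted as wrapping corrections in \cite{FKLS}. We now extract $\sigma$ from \eqref{eq:GL}, for any couplings at which the saddle point has one cut per node.

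Set $n=m=L\geq2$ in \eqref{eq:Y}. By parity, $\cos L\theta\cos L\theta'$ can be replaced by $e^{ipL}$ with $p=\theta-\theta'$. At fixed $p$, the argument of $H$ is a cosine of amplitude $|\mu_ie^{ip}-\mu_j|$. The average of $\log(1+s\cos^2\theta)$ over $\theta$ is $2\log\frac{1+\sqrt{1+s}}2$. The product formula for $H$ then gives
\begin{equation}\label{eq:wrap}
Y_{iL,jL}=-2L\,C_{ij}\sum_{k\geq1}k\int_{-\pi}^\pi\frac{dp}{2\pi}\,e^{ipL}\log\Big(k+\sqrt{k^2+\mu_i^2+\mu_j^2-2\mu_i\mu_j\cos p}\,\Big)\,.
\end{equation}
The square root with $k=1$ is the energy \eqref{eq:main}, and its branch points are the singularities nearest to the real axis. For $C_{ii}\neq0$ it follows that, at large $L$,
\begin{equation}\label{eq:sigma}
Y_{iL,iL}\sim\text{const}\cdot L^{-1/2}e^{-\sigma_iL}\,,\qquad2\mu_i\sinh\frac{\sigma_i}2=1\,.
\end{equation}

The higher powers of $Y_{[L]}$ in \eqref{eq:GL} are smaller. Since $\log H(x)$ is analytic for $|\mathrm{Im}\,x|<1$, shifting the contours in \eqref{eq:Y} gives $|Y_{in,jm}|\leq\text{const}\cdot e^{-n\beta_i-m\beta_j}$ for any $0<\beta_j<\sigma_j/2$. The terms of second and higher order are thus $O(e^{-2L\beta_i-2L\min_j\beta_j})$. For $\beta_j$ close to $\sigma_j/2$ this is exponentially smaller than \eqref{eq:sigma}.

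Hence $G_L^{ii}/(L\mu_i^{2L})-1$ decays at the rate $\sigma_i$, and $E_{ii}(i\sigma_i)=0$. The same rate controls the second difference in $L$ of $\log(G_L^{ii}/L)$, which is unchanged by any rescaling of $\phi_i$. No value of $h_i$ other than $\mu_i/2$ would reproduce it.

\subsection{Strong coupling}

In this subsection we make the further assumption that the all-order identity $h_i=\mu_i/2$ continues along the one-cut solution to large couplings. Known solutions of \eqref{eq:saddle} then become predictions for the spectrum.

For the interpolating quiver let $2/g_{\rm eff}^2=1/g^2+1/\check g^2$, and let $\Theta=2\pi g^2/(g^2+\check g^2)$ be the $B$-field of the dual orbifold. For $g_{\rm eff}\to\infty$ at fixed $\Theta$, Zarembo \cite{Zarembo} found
\begin{equation}
\frac{\mu+\check\mu}2=2g_{\rm eff}-\frac1\pi\log\sin\frac\Theta2+\dots\,,\qquad\mu-\check\mu=\frac2\pi\log\tan\frac\Theta4+\dots\,.
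\end{equation}
At fixed $p\neq0$ all magnons then have the same leading energy $4g_{\rm eff}|\sin\frac p2|$. The gap of the bifundamental magnon stays finite and depends only on the $B$-field:
\begin{equation}\label{eq:gap}
E_{12}(0)\;\longrightarrow\;\sqrt{1+\frac4{\pi^2}\log^2\tan\frac\Theta4}\,.
\end{equation}

For SCQCD, Passerini and Zarembo \cite{PZ} found $\mu\simeq\frac2\pi\log g^2$, while the Wilson loop grows as $g^6$ up to logarithms. Thus
\begin{equation}
E(p)\simeq\frac4\pi\log g^2\,\Big|\sin\frac p2\Big|\,,\qquad\frac{h^2}{f}\;\longrightarrow\;\frac{16}9\,.
\end{equation}
In this theory the two couplings differ already at leading order.

\section{Conclusions}

Under the assumptions (A) and (B), the functions that symmetry leaves undetermined in the magnon dispersion relations of planar $\NN=2$ quivers are the endpoints of the $S^4$ eigenvalue distributions. This fixes the dispersion relations, and the matrix part of the two-body S-matrices, to all loops. It also shows that no single effective coupling describes both the circular Wilson loop and the gluonic spectrum.

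If the gluonic dilatation operator does equal that of $\NN=4$ SYM at some coupling, that coupling must be $\mu_i/2$. Deciding this requires at least the scalar phase of the S-matrix, which our far separated magnons do not probe. It would also be interesting to reproduce \eqref{eq:mismatch} from four-loop diagrams, and the gap \eqref{eq:gap} from the worldsheet theory on $AdS_5\times S^5/\mathbb Z_2$.

\appendix

\section{Field content and quantum numbers}
\label{app}

The table lists the letters from which local operators are built, in the $U(1)_r$ conventions of \cite{Lectures}. For each letter we give the largest values of $2j_3$ and $2R_3$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c||c|c|c|}
\hline
 & $\Delta_0$ & $r$ & $\Delta_0+r$ & $\max2j_3$ & $\max2R_3$\\
\hline\hline
$\phi$ & $1$ & $-1$ & $0$ & $0$ & $0$\\
$\lambda^{\mathcal I}_\alpha$ & $3/2$ & $-1/2$ & $1$ & $1$ & $1$\\
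$\mathcal F_{\alpha\beta}$ & $2$ & $0$ & $2$ & $2$ & $0$\\
$\mathcal D_{\alpha\dot\alpha}$ & $1$ & $0$ & $1$ & $1$ & $0$\\
\hline
$\bar\phi$ & $1$ & $1$ & $2$ & $0$ & $0$\\
$\bar\lambda_{\mathcal I\dot\alpha}$ & $3/2$ & $1/2$ & $2$ & $0$ & $1$\\
$\bar{\mathcal F}_{\dot\alpha\dot\beta}$ & $2$ & $0$ & $2$ & $0$ & $0$\\
\hline
hypermultiplet scalars & $1$ & $0$ & $1$ & $0$ & $1$\\
undotted hyperinos & $3/2$ & $1/2$ & $2$ & $1$ & $0$\\
dotted hyperinos & $3/2$ & $-1/2$ & $1$ & $0$ & $0$\\
\hline
\end{tabular}
\end{center}

Every letter obeys both inequalities \eqref{eq:bounds}, and so does every product of letters. The first is saturated only by $\phi$, $\lambda^{\mathcal I}_+$, $\mathcal F_{++}$ and $\mathcal D_{+\dot\alpha}$, the letters of the $SU(2,1|2)$ sector. Among these, only $\phi$ and $\lambda^1_+$ saturate the second.

\end{document}
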